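# Enumerating bicritical Thurston maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Thurston map is *bicritical* if it has exactly two critical points. Every quadratic Thurston map is bicritical. Write $d$ for the degree and $P$ for the postcritical set.

**Previous results.** Kelsey and Lodge [KL] enumerated the combinatorial classes of non-Euclidean quadratic Thurston maps with $|P|\le4$, extending [BN]. Apart from results on polynomials (see [BLMW]), the strongest related results I know are these.

- Kiwi and Rees [KR] counted the quadratic rational maps whose critical points are both periodic. They also record Rees's count of captures of period 3.
- Saenz and Samji [SS] determined which bicritical portraits admit an obstructed map, without classifying those maps.
- Prochorov [Pr] gave a criterion for the existence of infinitely many obstructed classes in a family of maps with $|P|=4$.

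**New results.**

- Theorem A gives the exact number of rational maps with **any bicritical portrait, for every $d$ and every $|P|\ge3$**.
- Theorem B lists, without repetition, **all obstructed non-Euclidean bicritical classes with $|P|\le5$, in every degree**.

Together they extend the main theorem of [KL] to five postcritical points and to all degrees. Corollary C gives the quadratic five-point table. I do not classify obstructed maps with $|P|\ge6$.

Counting by subtracting intersections at infinity is the strategy of [KR]. The parabolic limits in §3 come from work of Stimson and Epstein [E]; see [NP] for bicritical maps. The new ingredient is a symbolic description of all branches at infinity, which handles preperiodic and merging critical orbits. Section 5 uses canonical obstructions and twisting as in [BN, SY]. Partitions into sheets were used in [SS] to construct obstructed examples.

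## 2. Statements

Label the critical points $a_0,b_0$, and put $a_k=f^k(a_0)$ and $b_k=f^k(b_0)$. Equivalences preserve these labels, except in Corollary C.

The deck group of $f$ is the group $\mathbb U$ of $d$-th roots of unity, identified by rotation angle at $a_0$. The *portrait* of $f$ is the set of relations $u=\zeta v$, with $\zeta\in\mathbb U$, that hold among the $a_i,b_j$. For $d=2$ this is the usual dynamical portrait.

Below, $\zeta,\zeta',\xi\in\mathbb U\setminus\{1\}$, the symbol $\mu$ is the Möbius function, and $[\cdot]$ is the indicator of a condition.

The point $a_0$ has *type* $\tau=(t,p,\zeta)$, with $t>0$, if $a_{t+1}$ is its first periodic iterate, the period is $p$, and $a_t=\zeta a_{t+p}$. It has type $(0,p)$ if it has period $p$; then $\zeta$ is arbitrary.

Up to exchanging labels, a portrait is given by the type $\tau$ of $a_0$ and one of the following.

- **(B)** $t=0$ and $b_0=a_i$, with $0<i<p$.
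- **(T)** $b_j=\xi a_i$, with $j\ge1$ and $0\le i<t$.
- **(C)** $b_j=\xi a_i$, with $j\ge1$ and $t<i\le t+p$. If $i=t+p$, we require $t>0$ and $\xi\ne\zeta$.
- **(D)** The orbits are disjoint, and $b_0$ has type $(t',p',\zeta')$.

Indeed, outside (B) and (D), choose the labels so that $b_0$ is not in the orbit of $a_0$. Then take the first $b_{j+1}$ in $\{a_1,a_2,\dots\}$.

### Rational maps

Let $\Omega_\tau$ be the finite set of words $(w_k)_{k\ge1}$ in $\mathbb U$ such that $(w_k)_{k>t}$ has exact period $p$ and $w_t=\zeta w_{t+p}$. Here $w_0=1$. **Words ending in $111\ldots$ are always counted twice.**

Let $\ell_k\in\{0,1,\dots,\infty\}$ be the length of the run of 1's starting at position $k$. Put
$$L=\ell_1+1,\qquad \langle m\rangle=\gcd(L,m),\qquad\langle\infty\rangle=1,$$
$$o_w(a_i)=\sum_{k=1}^i d^{i-k}\bigl(L-1+\langle\ell_k\rangle-\langle\ell_k+1\rangle\bigr),$$
$$o_w(b_j)=\sum_{k=1}^j d^{j-k}\bigl(L-1+\langle k\rangle-\langle k-1\rangle\bigr).$$

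Let $\nu=\sum_{e\mid p}\mu(p/e)(d^t+d^{t+e})$. For $u=b_k$ (upper sign) or $u=a_k$ (lower sign), put
$$\Lambda(u)=\frac{(\nu-2[p=1])(d^k-1)}{2d(d-1)^2}\pm\frac{\nu d^k}{2d(d^2-1)}-\frac12\sum_{w\in\Omega_\tau}o_w(u).$$

Consider a relation $b_j=\xi v$, where either $v=a_i$ with $i+j>0$, or $v=b_i$ with $i>j$. If $v=a_i$ and $\xi w_i=1$, put
$$c_w=L-\langle j\rangle-\langle m\rangle+\langle j+m\rangle,\qquad m=\ell_{i+1}+1.$$
Otherwise put $c_w=0$. Define
$$J^+_\tau(b_j=\xi v)=\Lambda(b_j)+\Lambda(v)-\frac12\sum_{w\in\Omega_\tau}c_w,\qquad J_\tau=J_\tau^+-[t>0,\ p\mid t]\,J^+_{0,p}.$$
We may omit $\xi$ when one side of the relation is $a_0$ or $b_0$.

**Theorem A.** *For a portrait with $|P|\ge3$, the number $N$ of Möbius conjugacy classes of rational maps realizing it is as follows.*

**(B)** $N=J_\tau(b_0=a_i)$.

**(T)** $N=J_\tau(b_j=\xi a_i)-[p\mid t+j-i]\,J_{0,p}(b_i=\xi a_j)$.

**(C)** $N=J_\tau(b_j=\xi a_i)-[p\mid j]\,J_\tau(b_0=a_i)-[p\mid i,\ p\mid t+j]\,J_{0,p}(b_0=a_t)$.

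**(D)** $N=D(t')-[t'>0,\ p'\mid t']\,D(0)$, *where*
$$D(k)=\sum_{e\mid p'}\mu(p'/e)J_\tau(b_k=\zeta'b_{k+e})-[p=p']\sum_{i=t+1}^{t+p}J_\tau(b_k=\zeta'a_i).$$

For example, take $d=2$ and $\tau=(0,3)$. The words are $\overline{++-}$, $\overline{+--}$ and $\overline{-+-}$. We get $\Lambda(a_1)=\Lambda(a_2)=\frac12$, $\Lambda(b_1)=\frac52$ and $\Lambda(b_2)=\frac92$. The portraits $b_1=-a_1$, $b_1=-a_2$, $b_2=-a_1$, $b_2=-a_2$ have $\sum c_w=0,2,0,0$, so $N=3,2,5,5$. The first two values agree with [KL].

### Obstructed maps

Maps with $|P|\le3$ are equivalent to rational maps, and $|P|=2$ gives $z^{\pm d}$. A Euclidean bicritical map with $|P|\ge4$ has $d=2$ and $|P|=4$, and has a classical affine model [BM].

Put $V=\{a_1,b_1\}$ and $W=P\setminus V$. Let $Q=P\cap f^{-1}(W)$ be the set of noncritical points of $P$.

A *sheet function* is a map $s:Q\to\mathbb U$, taken up to a constant factor, such that $s(x)=\zeta s(y)$ whenever $x=\zeta y$. Its *blocks* are its fibres with at least two points. The map $f$ is injective on each block.

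If $f$ permutes $W$, let $\mathrm{Br}$ be the set of conjugacy classes of braids on $|W|$ strands with the cycle type of $f|_W$. Let $\overline{\mathrm{Br}}$ be its quotient by multiplication by the full twist.

**Theorem B.** *Fix a non-Euclidean bicritical portrait with $|P|\in\{4,5\}$. Its obstructed classes form the disjoint union of the following sets.*

**(i)** *For each sheet function whose set of blocks appears below, the indicated set. In the last four rows, $|P|=5$ and $W=B\sqcup\{z\}$.*

| Blocks | Condition | Classes |
|---|---|---|
| $W$ | | $\mathrm{Br}$ |
| $V,\ W$ | | $\overline{\mathrm{Br}}$ |
| $V$ | | $\mathbb Z$ |
| $V,\ B$ | $f(V)\ne B$ | $\mathbb Z$ |
| $V,\ B$ | $f(V)=B$ | one class |
| $V\cup\{z\}$ | $f(z)=z$ | $\mathbb Z$ |
| $V\cup\{z\},\ B$ | $f(z)=z$ | one class |

**(ii)** *If $|P|=5$, for each pair $B\subset W$ with $f(B)=B$:*

- *one copy of $\mathbb Z$, if $\zeta B\subset P$ for some $\zeta\ne1$;*
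- *otherwise, $\mathcal R\times\mathbb Z$.*

*Here $\mathcal R$ consists of classes with the four-point portrait obtained by collapsing $B$ to a point. If that portrait is non-Euclidean, take its rational classes. If it is Euclidean, take its classes whose matrix has trace different from $\pm3$.*

The proof gives representatives. Each copy of $\mathbb Z$ consists of the maps $f\circ T^k$ for one Dehn twist $T$.

**Corollary C.** *With unlabelled critical points, the quadratic Thurston maps with five postcritical points have 29 portraits. Their classes are 125 rational classes and the obstructed classes in the following table.*

Here $k\mathbb Z$ means $k$ copies of $\mathbb Z$, and "pt" means one class. The set $\mathcal E_{\rm odd}$ (respectively $\mathcal E_{\rm even}$) is $\mathbb Z$ times the set of $SL_2(\mathbb Z)$-conjugacy classes of pairs $\pm A$, where $A$ is an integer matrix of determinant 2 with odd trace $\ne\pm3$ (respectively even trace).

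| Portrait | Rational | Obstructed | Portrait | Rational | Obstructed |
|---|---|---|---|---|---|
| $(0,1)\sqcup(0,4)$ | 6 | none | $(1,3),\ b_1=a_0$ | 4 | $\mathrm{Br}$ |
| $(0,1)\sqcup(1,3)$ | 6 | $\mathrm{Br}$ | $(2,2),\ b_1=a_0$ | 2 | $3\mathbb Z$ |
| $(0,1)\sqcup(2,2)$ | 3 | $3\mathbb Z$ | $(3,1),\ b_1=a_0$ | 7 | none |
| $(0,1)\sqcup(3,1)$ | 7 | none | $(0,2),\ b_3=-a_1$ | 3 | $\mathbb Z$ |
| $(0,2)\sqcup(0,3)$ | 2 | $\mathbb Z$ | $(0,3),\ b_2=-a_1$ | 5 | pt |
| $(0,2)\sqcup(1,2)$ | 0 | $2\mathbb Z$ | $(0,3),\ b_2=-a_2$ | 5 | none |
| $(0,2)\sqcup(2,1)$ | 3 | $\mathbb Z$ | $(0,4),\ b_1=-a_1$ | 6 | none |
| $(0,3)\sqcup(1,1)$ | 4 | pt | $(0,4),\ b_1=-a_2$ | 5 | pt |
| $(1,1)\sqcup(1,2)$ | 3 | $\overline{\mathrm{Br}},\ \mathcal E_{\rm odd}$ | $(0,4),\ b_1=-a_3$ | 4 | $\mathbb Z$ |
| $(1,1)\sqcup(2,1)$ | 4 | $\mathbb Z$, pt | $(1,3),\ b_1=-a_2$ | 6 | $\overline{\mathrm{Br}}$ |
| $(0,5),\ b_0=a_1$ | 5 | none | $(1,2),\ b_2=-a_2$ | 3 | $\mathbb Z$ |
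| $(0,5),\ b_0=a_2$ | 5 | $\mathbb Z$ | $(2,1),\ b_2=-a_1$ | 7 | pt |
| $(1,1),\ b_3=a_0$ | 5 | pt | $(3,1),\ b_1=-a_1$ | 5 | none |
| $(1,2),\ b_2=a_0$ | 3 | $3\mathbb Z$ | $(2,2),\ b_1=-a_1$ | 1 | $\mathcal E_{\rm even}$ |
| $(2,1),\ b_2=a_0$ | 6 | $\mathbb Z$ | | | |

The seven portraits marked "none" agree with the list in [SS].

## 3. Intersection numbers

We use Thurston rigidity [DH, BE] in two forms. Apart from flexible Lattès maps, there are finitely many postcritically finite rational maps, up to conjugacy, with given $d$ and $|P|$. Also, at each such map, 1 is not an eigenvalue of the derivative of the pullback map on Teichmüller space. Flexible Lattès maps are never bicritical.

### 3.1 The parameter surface

Put $a_0=0$ and $b_0=\infty$, and lift $f$ to
$$F(x,y)=x^d\mathbf b_1+y^d\mathbf a_1,\qquad \mathbf a_k=F^k(0,1),\quad\mathbf b_k=F^k(1,0).$$
Diagonal matrices act by conjugation. The weights are $(-1,d),(0,d-1)$ on $\mathbf a_1$ and $(d-1,0),(d,-1)$ on $\mathbf b_1$.

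The quotient $X$ of $\{\mathbf a_1\ne0,\ \mathbf b_1\ne0\}$ is a projective toric orbifold surface, the GIT quotient for the character $(1,1)$. Local intersection numbers on $X$ are divided by the order of the effective isotropy group.

Points with $\mathbf a_1,\mathbf b_1$ independent are the conjugacy classes of bicritical maps. At the other points, $F=(cx^d+y^d)\mathbf a_1$. Exactly one of these points, called $I$, has $\mathbf a_2=0$. At the rest, $f$ is a constant map and all $\mathbf a_k,\mathbf b_k$ are nonzero. There $f(z)$ is still jointly holomorphic in the parameter and $z$ near the critical orbits.

A relation $u=\xi v$ defines the divisor $\mathbf u^{(1)}\mathbf v^{(2)}-\xi\mathbf u^{(2)}\mathbf v^{(1)}=0$. Put
$$R_e=\{a_t=\zeta a_{t+e}\},\qquad C^+_\tau=\sum_{e\mid p}\mu(p/e)R_e,\qquad C_\tau=C_\tau^+-[t>0,\ p\mid t]\,C^+_{0,p}.$$
Let $R=\{b_j=\xi v\}$ be a relation as in §2. A point of $R_e\cap R$ other than $I$ is a postcritically finite map or one of the constant maps $0,\infty$. Call points of these kinds *special*. By rigidity, $R_e\cap R$ is finite.

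**Proposition 1.** *The intersection number of $C_\tau^+$ and $R$ on $X\setminus\{I\}$ is $J_\tau^+(R)$. Hence that of $C_\tau$ and $R$ is $J_\tau(R)$.*

The proof occupies the rest of this section.

Let $H,K$ be the rational divisor classes of the characters $(\frac12,\frac12)$ and $(-\frac12,\frac12)$. The divisor $u=\xi v$ has class $\operatorname{cl}(u)+\operatorname{cl}(v)$, where
$$\operatorname{cl}(a_k)=(d^k-1)H+d^kK,\qquad \operatorname{cl}(b_k)=(d^k-1)H-d^kK.$$
Exchanging the labels shows that $HK=0$. The divisors $a_1=a_0$ and $a_1=b_0$ are disjoint. The divisors $a_1=a_0$ and $b_1=b_0$ meet only at $z^d$, transversally, with isotropy of order $d-1$. These facts give
$$H^2=\frac1{2d(d-1)^2},\qquad K^2=-\frac1{2d(d^2-1)}.$$
The class of $C_\tau^+$ is $(\nu-2[p=1])H+\nu K$. Thus the first two terms of $\Lambda$ give the intersection number on all of $X$. It remains to compute the contribution of $I$.

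### 3.2 Charts near $I$

Near $I$ we may write
$$f(z)=\beta-\frac{d\varepsilon^2}{z^d-1},\qquad F=\bigl(\beta(x^d-y^d)-d\varepsilon^2y^d,\ x^d-y^d\bigr),$$
with local coordinates $(\beta-1,\varepsilon^2)$.

Let $M_k=1+d+\dots+d^{k-2}$, with $M_0=M_1=0$. At $\varepsilon=0$ we have $\mathbf a_k=\pm(\beta^d-1)^{M_k}(\beta,1)$ for $k\ge1$. So $R_e$ has exactly $M_t+M_{t+e}$ Puiseux roots $\beta(\varepsilon)\to1$, counted with multiplicity. Moreover,
$$(R_e\cdot R)_I=\frac12\sum_{\text{roots}}\operatorname{ord}_\varepsilon(\text{equation of }R).\tag{1}$$

Fix $q\ge2$ and one of the $\varphi(q)$ numbers $\sigma=2\cos(\pi k/q)$, where $0<k<q$ and $\gcd(k,q)=1$. The map $\Phi(Y)=\sigma-1/Y$ has order $q$. The points $Y_r=\Phi^r(\infty)$, for $0<r<q$, are real and distinct. They satisfy $Y_{q-1}=0$ and $Y_rY_{q-1-r}=1$ for $0<r<q-1$.

Put $\beta=1+\sigma\varepsilon+\kappa\varepsilon^2$. Introduce charts indexed by $\mathbb Z/q\cup\{*\}$, with $Z\in\mathbb C$:

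- chart $0$: $z=1+1/Z$;
- chart $r$, for $0<r<q$: $z=1+\varepsilon Y_r+\varepsilon^2Z$;
- chart $*$: $z=1+\varepsilon Y$, with $Y\in\mathbb C\setminus\{Y_r\}$.

A point depending on $\varepsilon$ *lies in* a chart if its coordinate converges in that chart. We set $*\pm1=*$.

We have
$$f(1+\varepsilon Y)=1+\varepsilon\Phi(Y)+\varepsilon^2\bigl(\kappa+h(\varepsilon Y)\bigr),$$
with $h$ holomorphic at 0. Therefore $f$, read from one chart to the next, extends holomorphically to $\varepsilon=0$ as follows.

| Step | Limit map |
|---|---|
| $0\to1$ | $\kappa-d/(z^d-1)$, for $z\notin\mathbb U$ |
| $r\to r+1$, for $0<r<q-1$ | $\kappa+h(0)+Z/Y_r^2$ |
| $q-1\to0$ | $-Z$ |
| $*\to*$ | $\Phi$ |

All steps but the first are invertible. Write $g$ for these local inverses of $f$. The limiting return map $G$ of chart 0 satisfies
$$\frac1{G(z)-1}=\frac d{z^d-1}+\lambda,$$
where $\lambda$ is an affine function of $\kappa$ with negative slope. We need two facts about $G$.

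**(G1)** The function $\lambda\mapsto G^l(0)$, for $l\ge1$, has degree $d^{l-1}$ and takes the value 1 at $\lambda=\infty$.

Indeed, in the coordinate $Z$, the map $G$ is $\lambda$ plus a fixed degree $d$ map of the form $Z+O(1)$. Inductively, the $l$-th iterate is asymptotic to $l\lambda$ and has $d^{l-1}$ poles with multiplicity.

**(G2)** If the $G$-orbit of 0 is finite, then that of $\infty$ is infinite, and 1 is exactly a double fixed point of every iterate of $G$.

Indeed, $G(\mathbb U)=\{1\}$ and $G'(1)=1$. By Fatou's theorem, each immediate parabolic basin contains a critical point with infinite orbit.

### 3.3 The roots

Let $\Omega(e)$ be defined like $\Omega_\tau$, but with period dividing $e$. The letters $w_1,\dots,w_{t+e-1}$ are arbitrary and determine the word, and $L\le t+e$. Words ending in 1's occur only for $t>0$; they have $w_t=\zeta$ and arbitrary earlier letters. Counting the words with $L>m$ for each $m\ge1$ gives
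$$\sum_{w\in\Omega(e)}(L-1)=M_{t+e}+M_t.\tag{2}$$

Suppose $2\le q\mid L$. Define *states* $r_k=-\ell_k\bmod q$, with $r_k=*$ if $\ell_k=\infty$, and put $r_0=0$. Then $r_1=1$.

Call position $k$ *free* if $r_{k+1}=1$. Call it a *jump* if it is not free and $w_k\ne1$. In both cases $r_k=0$. At all other positions, $r_k=r_{k+1}-1$.

**Lemma 2.** *The roots of $R_e$, with multiplicity, can be matched bijectively with the triples $(w,q,\sigma)$, where $w\in\Omega(e)$ and $2\le q\mid L$, so that:*

- *$\kappa$ converges and $a_k$ lies in chart $r_k$;*
- *at a jump, $w_k^{-1}a_k$ lies in chart $r_{k+1}-1$;*
- *at a free position, $\lim a_k\notin\mathbb U$.*

*Proof.* Fix $q$ and $\sigma$. Group together the words that have the same states and the same letters at non-free positions. Within a group, letters at free positions can be changed arbitrarily, subject to the definition of $\Omega(e)$. The only further restriction is that the periodic part must not turn into all 1's.

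For each group, take unknowns $\lambda,z_1,\dots,z_{t+e}$, with $z_k$ in chart $r_k$, and put $z_0=0$. For $0\le k<t+e$ impose
$$z_{k+1}=f(z_k)\quad(k\text{ free}),\qquad z_k=w_k\,g(z_{k+1})\quad(k\text{ not free}).$$
Also impose the closing equation $z_t=\zeta z_{t+e}$. If $t$ is not free, write it in the equivalent form $z_{t+e}=w_{t+e}\,g(z_{t+1})$.

This square system is holomorphic at $\varepsilon=0$, where a jump equation becomes $z_k=w_k$. If $t=0$, treat the equation $z_e=0$ as a jump with value 0. We count the solutions at $\varepsilon=0$ with multiplicity.

*Case 1: there is a jump in $(t,t+e]$.* Let $k$ be the first jump overall. Then $q\mid k$, and $G^{k/q}(0)$ has a prescribed value different from 1. By (G1), there are $d^{k/q-1}$ values of $\lambda$. This is one factor $d$ for each free position in $(0,k)$.

The remaining unknowns are found successively by going backwards from the jumps, using the closing equation for $z_{t+e}$. Each free position in $(k,t+e)$ contributes a factor $d$. Every other position contributes a factor 1. The total is the size of the group.

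*Case 2: there are jumps, all in $[1,t]$.* Find $\lambda$ as before. If the periodic states are not $*$, then $q\mid e$. The periodic part of a solution is then given by a fixed point of $G^{e/q}$ other than 1. By (G2) there are $d^{e/q}-1$ of these, which is the number of periodic parts in the group.

If the periodic states are $*$, use the system for $e=1$. Its roots are roots of $R_e$ with at least the same multiplicity. The two fixed points of $\Phi$ account for the double count of these words.

In either case $z_t$ is now determined, and we continue backwards as in Case 1.

*Case 3: there are no jumps.* Then $t=qt_1>0$ and $e=qe_1$. The group has $d^{t_1+e_1-1}-d^{t_1-1}$ words. We must solve
$$G^{e_1}(z)=z,\qquad z=\zeta^{-1}G^{t_1}(0)\ne1.$$
By (G1), the equation has $d^{t_1+e_1-1}+d^{t_1-1}$ solutions $\lambda$, all finite. By (G2), those with $z=1$ have total multiplicity $2d^{t_1-1}$. The counts again agree.

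Isolated solutions of a square holomorphic system persist with their total multiplicity. For $\varepsilon\ne0$, eliminating the $z_k$ recovers the original relation. Different groups, or different values of $\sigma$, give different roots, because a root determines $\sigma$, the states and the limits at jumps.

Since $\sum_{2\le q\mid L}\varphi(q)=L-1$, equation (2) shows that we have found all the roots. ∎

### 3.4 Orders of vanishing

Fix a root. Identify charts $1,\dots,q-1$ with chart 0 by the invertible limit steps. The limit of each $a_k$ outside chart $*$ has finite $G$-orbit, because it either reaches a jump or repeats. By (G2), the orbit of $\infty$ is infinite and so avoids $\mathbb U$. Hence $b_k$ lies in chart $k\bmod q$, and its limit differs from that of every $a_i$ in the same chart.

Suppose that $u_k\in\{a_k,b_k\}$ lies in chart $r$, where $k\ge1$. The formula for $F$ gives
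$$\operatorname{ord}\mathbf u_k=d\operatorname{ord}\mathbf u_{k-1}+1+[r=0]-[r=1].\tag{3}$$
Indeed, $u_{k-1}$ stays away from $\mathbb U$ if $r=1$. Otherwise $u_{k-1}^d-1$ has order at least 2 if $r=0$, and order exactly 1 in the remaining cases.

The order of the equation of $R$ is $\operatorname{ord}\mathbf b_j+\operatorname{ord}\mathbf v$, plus the order of the spherical distance from $b_j$ to $\xi v$.

That distance can tend to zero only if $q\nmid j$, $v=a_i$, and $i$ is a jump with $\xi w_i=1$. In that case put $m=\ell_{i+1}+1$. The point $\xi a_i$ lies in chart $-m\ne0$, or in chart $*$ if $m=\infty$. The distance has order 2 if this is chart $j$, and order 1 otherwise. Thus, whenever $v=a_i$ and $\xi w_i=1$, its order is
$$1-[q\mid j]-[q\mid m]+[q\mid j+m],\tag{4}$$
with the convention $q\nmid\infty$.

Sum (3) and (4) over $q$ and $\sigma$, using
$$\sum_{2\le q\mid L}\varphi(q)[q\mid m]=\langle m\rangle-1.$$
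Then (1) becomes
$$(R_e\cdot R)_I=\frac12\sum_{w\in\Omega(e)}\bigl(o_w(b_j)+o_w(v)+c_w\bigr).$$
Möbius inversion proves Proposition 1. ∎

## 4. Proof of Theorem A

At a special point, the cycles reached by the critical orbits are superattracting or repelling. They therefore continue holomorphically in an orbifold chart.

The equation of $R_e$ says that $f^e$ fixes $\zeta^{-1}a_t$. Near a special solution it is therefore equivalent to $a_t=\zeta\pi$, where $\pi$ continues that periodic point. By Möbius inversion, $C_\tau^+$ is locally this divisor if $\pi$ has exact period $p$, and is locally zero otherwise.

Suppose that a critical point $u_0$ has period $p$ at the special point, with continuation $\pi$. Then
$$\{u_k=\xi\pi\}=\{u_0=\pi\}\quad\text{locally, whenever }p\mid k.\tag{5}$$
Indeed, in the coordinate $z$ or $1/z$ vanishing at $u_0$, we have $u_k=\pi+O(\pi^2)$ for such $k>0$.

It follows that the subtraction defining $C_\tau$ removes exactly the branches with $t>0$ and $a_t=a_0$. Hence $C_\tau$ is locally $\{a_t=\zeta\pi\}$ at two kinds of special point, and locally zero at all others:

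- points where $a_0$ has type $\tau$, including the constant map 0 for type $(0,1)$;
- *exceptional* points, where $t>0$ and $a_t=b_0$ has exact period $p$.

**Transversality.** Each map with the desired portrait contributes exactly 1. It has trivial isotropy because $|P|\ge3$. A vector tangent to both defining divisors is a first-order deformation preserving the portrait. The induced motion of $P$ is fixed by the derivative of the pullback map, so it is trivial modulo Möbius maps.

We may therefore assume that $P$ is stationary. As the critical values are stationary, the deformation has the form $f\circ M$, with $M$ an infinitesimal Möbius map. This $M$ fixes $P$: its critical points remain critical, and $f$ is locally injective at its other points. So $M$ is trivial.

It remains to subtract the other intersections.

**(B)** There are none.

**(T)** Every nonexceptional intersection has the desired portrait, since $a_{i+1}$ is not periodic.

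On $R=\{b_j=\xi a_i\}$ we have $a_t=b_k$, where $k=t+j-i$. So exceptional points occur only if $p\mid k$. They are then exactly the points of $R$ where $b_0$ has period $p$. By (5), their contribution is the intersection number of $R$ with the period $p$ divisor of $b_0$. Exchanging the labels by $z\mapsto1/z$ turns this into $J_{0,p}(b_i=\xi a_j)$.

**(C)** On $C_\tau$, the point $a_i$ equals a continued periodic point $\pi'$. At an exceptional intersection, $b_j$ and $a_i$ are periodic with the same image. They are therefore equal, and hence critical. So the unwanted intersections are exactly those where $a_i$ is critical.

If $a_i=b_0$, the relation holds exactly when $p\mid j$. By (5), these points contribute $J_\tau(b_0=a_i)$.

If $a_i=a_0$, the point is exceptional. So $a_0$ has period $p$ and $a_t=b_0$. Such points are intersections of this kind exactly when $p\mid i$ and $p\mid t+j$. In coordinates vanishing at the critical points,
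$$a_t=\pi+O(\pi'^2),\qquad b_j=\pi'+O(\pi^2).$$
By Nakayama's lemma, our two equations generate the ideal $(\pi,\pi')$. So do the equations of $C_{0,p}$ and $\{b_0=a_t\}$. These points therefore contribute $J_{0,p}(b_0=a_t)$.

**(D)** The first sum in $D(k)$ intersects $C_\tau$ with local divisors $b_k=\zeta'\pi'$, where $\pi'$ has exact period $p'$. If $\pi'$ lies in the cycle reached by $a_0$, then $p=p'$, and $\pi'=a_i$ on $C_\tau$ for exactly one $i\in(t,t+p]$. The second sum removes precisely these intersections, with their multiplicities.

At the remaining points of $D(t')$ the cycles are distinct, so $a_0$ has type $\tau$. Either $b_0$ has the desired type, or $t'>0$, $p'\mid t'$ and $b_0$ has period $p'$. By (5), the latter points contribute $D(0)$. ∎

## 5. Proof of Theorem B

We use the following results of Pilgrim and Selinger ([P], [S1], [S2, Theorem 5.6]). An obstructed map with hyperbolic orbifold has a nonempty *canonical obstruction* $\Gamma$, preserved by equivalences. Up to homotopy and inessential curves, $f^{-1}\Gamma=\Gamma$. Its Thurston matrix $M$ satisfies $Mv\ge v$ for some strictly positive vector $v$.

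Moreover, $\Gamma$ is the unique minimal obstruction with the following property.

**(∗)** After pinching $\Gamma$, each first-return map that is neither a homeomorphism nor a $(2,2,2,2)$-map has no obstruction. For each $(2,2,2,2)$ first-return map, the eigenvalues of its matrix are equal or non-integer, and each curve of each simple obstruction has two postcritical points on each side.

The last requirement is automatic on a sphere with four marked points.

### 5.1 Maps preserving a multicurve

Fix $P\subset S^2$, and let $\mathcal G$ be its pure mapping class group. On isotopy classes of maps, equivalence is conjugacy by $\mathcal G$.

Given a multicurve $\Gamma$, choose an arc from $a_1$ to $b_1$ that avoids $W$, crosses once each curve separating $V$, and misses the other curves. Cutting along it divides the cyclic cover into $d$ sheets.

A map with the given portrait is this cover precomposed with a homeomorphism. The sheets containing the points of $Q$ define a sheet function $s$. Every $s$ occurs, and the maps with a given $s$ form one free orbit $f\mathcal G$.

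The function $s$ determines how the lifts of $\Gamma$ partition $P$. A multicurve on the sphere is determined up to $\mathcal G$ by its partitions. Hence maps with sheet function $s$ and $f^{-1}\Gamma=\Gamma$ exist exactly when the essential partitions match. They then form one coset $f\mathcal G_\Gamma$, where $\mathcal G_\Gamma$ is the stabilizer of $\Gamma$.

Two maps with canonical obstruction $\Gamma$ are equivalent exactly when they are conjugate by $\mathcal G_\Gamma$. If $h\in\mathcal G_\Gamma$ preserves $s$, then $hf=f\tilde h$ for a lift $\tilde h$. Conjugation by $h$ acts by
$$fg\longmapsto f\tilde h\,g\,h^{-1}.\tag{6}$$

Write $\gamma_A$ for a curve surrounding a pair $A$, and $T_A$ for its Dehn twist. Since $|P|\le5$, the multicurve $\Gamma$ consists of one such curve, or two for disjoint pairs. A curve separating $V$ has one lift, of degree $d$. Every other curve has $d$ lifts, of degree one.

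### 5.2 The case $\Gamma=\{\gamma_V\}$

Let $E$ be the disc bounded by $\gamma_V$ that contains $W$. Its lifts contain the fibres of $s$. So the blocks must be $W$, or $V$, or both.

Property (∗) holds in each case. If $W$ is a block, the $W$-side returns by a homeomorphism, and the other side has three marked points. Otherwise the return map factors through a sphere with three marked points. Thus $\Gamma$ is canonical.

The group $\mathcal G_\Gamma$ is the pure braid group of $(E,W)$, and it preserves $s$. A lift of $h$ consists of a copy of $h$ on each sheet. Only the copies on blocks are nontrivial.

- On a block $W$, the copy is $\theta^{-1}h\theta$, where $\theta$ is the braid $f|_E$.
- On a block $V$, the copy is $T_V^{\operatorname{lk}(h)}$, where $\operatorname{lk}$ is the linking number of the two strands $f(V)$. Note that $\operatorname{lk}(T_V)=1$.

If $W$ is the only block, (6) is conjugation of $\theta g$ by pure braids. If both blocks occur, taking $h=T_V$ also multiplies $\theta g$ by the full twist.

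The permutation $f|_W$ has at most two cycles, since there are only two critical orbits. For $|W|=3$ it is therefore nontrivial and generates its centralizer in $S_3$. So pure conjugacy classes with this permutation correspond to ordinary conjugacy classes with this cycle type. For $|W|=2$ the same is immediate. This gives $\mathrm{Br}$ and $\overline{\mathrm{Br}}$.

If $V$ is the only block, (6) reads $g\mapsto T_V^{\operatorname{lk}(h)}gh^{-1}$. This preserves $\operatorname{lk}(g)$, and $h=g$ sends $g$ to $T_V^{\operatorname{lk}(g)}$. The classes are thus $fT_V^k$, for $k\in\mathbb Z$.

### 5.3 The case $\Gamma=\{\gamma_V,\gamma_B\}$

Here $W=B\sqcup\{z\}$, and every block is one of $V$, $W$, $B$, $V\cup\{z\}$. A block $W$ is excluded, because §5.2 would make $\{\gamma_V\}$ canonical.

If $V\cup\{z\}$ is a block, its lift of $\gamma_B$ must surround $V$. So $f(V)=B$ and $f(z)=z$. If $B$ is also a block, then $f(B)\ne B$, since otherwise $z$ would not be postcritical.

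Both curves must occur as lifts. This leaves the following possibilities, where $e_1=[f(V)=B]$ and $e_2=[f(B)=B]$.

| Blocks | Lift of $\gamma_V$ | Lift of $\gamma_B$ |
|---|---|---|
| $V,\ B$ | $\gamma_V+\gamma_B$ | $e_1\gamma_V+e_2\gamma_B$ |
| $V\cup\{z\}$ | $\gamma_B$ | $\gamma_V$ |
| $V\cup\{z\},\ B$ | $2\gamma_B$ | $\gamma_V$ |

Each is an obstruction satisfying (∗), since all pieces have three marked points.

The only possible smaller obstruction is $\{\gamma_B\}$, in the first row. But $\gamma_V$ obstructs the resulting four-point return map. If that map were Euclidean, the invariant curve would give it integer eigenvalues with product 2. So (∗) fails for $\{\gamma_B\}$, and $\Gamma$ is canonical in every row.

Now $\mathcal G_\Gamma=\mathbb Z^2$ preserves $s$. By (6), the classes form the quotient of $\mathbb Z^2$ that identifies each twist with its lift. Written additively, the relations in the three rows are
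$$T_B=e_1T_V=0;\qquad T_V=T_B;\qquad T_V=T_B=2T_B.$$
These give the last four rows of (i), with representatives $fT_V^k$ in the infinite cases.

### 5.4 The remaining cases

Curves separating $V$ cannot form an obstruction by themselves. So $\Gamma$ contains $\gamma_B$ for some pair $B\subset W$, and possibly one curve $\gamma_A$ separating $V$.

Each curve has at most one lift in each class of $\Gamma$, and the lift of $\gamma_A$ has weight $1/d$. Thus $Mv\ge v>0$ forces $\gamma_B$ to lift to itself, and also to $\gamma_A$ if that curve is present. Consequently $f(B)=B$ and $s$ is constant on $B$. The lifts of the disc around $B$ contain the sets $\eta B\cap P$, for $\eta\in\mathbb U$.

**Suppose $A=\zeta B\subset P$.** Let $m$ be the fifth point, and write $W=B\sqcup\{z\}$. Since $z$ is postcritical, $f(m)=z\ne m$. Hence $m\in V$, and $A$ consists of $z$ and the other critical value.

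The curve $\gamma_B$ lifts to $\gamma_A+\gamma_B$, while $\gamma_A$ has an inessential lift. So $\Gamma=\{\gamma_A,\gamma_B\}$ is a minimal obstruction satisfying (∗).

There are $d$ sheet functions constant on $B$, one for each value of $s(m)$. Conjugation by $T_A$ permutes them cyclically. The stabilizer is generated by $T_A^d$ and $T_B$, which lift to $1$ and $T_AT_B$. By (6), the classes are exactly $fT_B^k$, for $k\in\mathbb Z$.

**Suppose no such $\zeta$ exists.** Then $\Gamma=\{\gamma_B\}$. Collapsing its disc gives a map $\bar f$ with four postcritical points.

Sheet functions constant on $B$ correspond bijectively to sheet functions of the collapsed portrait. Also, $\mathcal G_\Gamma/\langle T_B\rangle$ is the pure mapping class group of the collapsed sphere. So every $\bar f$ occurs, and the isotopy classes above it are $fT_B^k$, for $k\in\mathbb Z$. The twist $T_B$ commutes with $f$.

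Property (∗) says precisely that the class of $\bar f$ is in $\mathcal R$. Here we use that an integer matrix of determinant 2 has integer eigenvalues exactly when its trace is $\pm3$, and never has equal eigenvalues.

It remains to show that self-equivalences of $\bar f$ do not identify different values of $k$.

If $\bar f$ is rational with hyperbolic orbifold, a self-equivalence fixes the unique fixed point of the pullback map. It is therefore represented by a Möbius map fixing four points, so it is trivial.

If $\bar f$ is Euclidean, take its linear model $A$ on $(\mathbb R^2/\mathbb Z^2)/\pm1$, with the collapsed point at the origin. A self-equivalence is a matrix $U\in SL_2(\mathbb Z)$ with $UA=\pm AU$.

Blow up the origin to its circle of directions $\mathbb{RP}^1$, and attach a collar and a disc containing $B$. We obtain a map $f$ above $\bar f$ by extending $A$ across the collar along a path to the identity in $PSL_2(\mathbb R)$, and permuting $B$ inside the disc. The other preimage of the origin is blown up as well. Its disc contains only one marked point, so it does not affect isotopy classes. Extend $U$ across the collar in the same way, and by the identity on the disc, to obtain a homeomorphism $h$.

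Commuting elements of $PSL_2(\mathbb R)$ lie in a common one-parameter subgroup. Choose both paths in that subgroup. Then $h$ commutes with $f$ and $T_B$ up to isotopy, so it fixes every $fT_B^k$. Every other extension of $U$ differs from $h$ by a power of $T_B$. This proves (ii). ∎

## 6. Proof of Corollary C

For $d=2$, listing (B), (T), (C) and (D) with five postcritical points, up to exchange of labels, gives the 29 portraits shown. Substitution in Theorem A gives the numbers of labelled rational maps.

A sheet function is now a division of $Q$ into two parts that separates points with the same image. The possible block sets in Theorem B(i) are:

- $\{V\}$, when $|Q|=3$;
- $\{W\}$, $\{V,B\}$ and $\{V\cup\{z\}\}$, when $|Q|=4$;
- $\{V,W\}$ and $\{V\cup\{z\},B\}$, when $|Q|=5$.

Part (ii) applies exactly when $P$ contains a 2-cycle with no critical point. Reading off these conditions gives the obstructed column.

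Only the last two portraits are preserved by exchanging labels. The exchange fixes three points of $P$, so it acts freely on their 10 and 2 labelled rational classes. This leaves 5 and 1. The first of these portraits has no obstructed class. For the second, the last argument of §5.4 applies to all $U\in SL_2(\mathbb Z)$ with $UA=\pm AU$, including those that exchange the labels.

Finally, $A\bmod2$ has rank one. It is idempotent when the trace is odd and nilpotent when the trace is even. This identifies the two Euclidean families. ∎
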